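\documentclass[aps,prd,nofootinbib,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\newcommand{\eps}{\epsilon}
\newcommand{\nP}{n_{\rm P}}
\newcommand{\Teff}{T_{\rm eff}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.} {\itshape #2}\par\medskip}

\begin{document}

\title{Near horizon local instability and a sharp Planck bound for dynamical horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dalui and Majhi have argued that the $xp$ instability of outgoing rays is the origin of the temperature of a horizon. We derive an exact form of this connection which needs neither a symmetry nor slow evolution. For a Klein-Gordon field in any Hadamard state, we find the limiting response of a detector which hovers close to an arbitrary smooth null surface. Every outgoing wave packet of mean frequency $\omega$ has occupation number $n>(e^{2\pi\omega/\lambda}-1)^{-1}$, where $\lambda$ is the classical instability rate averaged over the packet, and the excess obeys an explicit upper bound. For long observations the low frequency temperature is exactly the Lyapunov exponent divided by $2\pi$. The Planck value is reached at one frequency if and only if the instability rate is constant in mean square, and it is then reached at all frequencies. If the rate is self-averaging, the Planck spectrum is the infimum of the spectra seen by all hovering observers. An exactly solvable oscillating horizon shows that the bounds are sharp.
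\end{abstract}

\maketitle

\section{Introduction and Motivation}\label{intro}

The surface gravity $\kappa$ of a stationary black hole plays two roles. It is the rate at which outgoing light rays leave the horizon, and it fixes the Hawking temperature $\kappa/2\pi$ \cite{Hawking}.\footnote{We set $\hbar=c=k_B=1$ and use the signature $(-+\dots+)$.} Morita suggested that a classical instability quite generally forces a minimum temperature on a quantum system \cite{Morita}, thus reading the bound on chaos \cite{MSS} as $T\geq\lambda/2\pi$. For horizons, the proposal that instability is the source of the temperature was made in \cite{DMM} and developed by Dalui and Majhi in \cite{DM}, which is our starting point. They found that an outgoing massless particle near a static, spherically symmetric horizon has the Hamiltonian $\kappa xp$, and they extracted $\kappa/2\pi$ from it by tunneling, scattering and detector models. The argument was later carried to the Kerr black hole \cite{DMKerr}. Its most general version is due to Dalui, Majhi and Padmanabhan \cite{DMP}. On a generic null surface the rate depends on the time $v$ and on the generator $x$. These authors replace it by its area average $\bar\kappa(v)$, and the tunneling method then gives the temperature $\bar\kappa(v)/2\pi$.

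In quantum field theory, the link between exponential redshift and the Planck factor is controlled by the short distance form of the state. This was established for stationary horizons by Fredenhagen and Haag \cite{FH}, Kay and Wald \cite{KW}, and Moretti and Pinamonti \cite{MP} (see also \cite{Gralla}). Kurpicz, Pinamonti and Verch \cite{KPV} removed stationarity in spherical symmetry. They obtained a scaling limit at one cross section of a trapping horizon, which is thermal for the projected Kodama flow with the surface gravity of that cross section. Recently Alves \cite{Alves} used their theorem to bound the response of a detector in Vaidya spacetimes, by comparison with a frozen Schwarzschild geometry.

Less is known when the rate changes appreciably during the measurement. A slowly varying peeling rate gives an approximately Planckian flux \cite{BLSV}. Barrab\`es, Frolov and Parentani \cite{BFP} treated the $s$ wave of a black hole with oscillating mass, to second order in the amplitude and without backscattering. They found side bands, and a temperature shifted to the mean surface gravity. Similarly, an oscillating detector in flat space has an effective temperature close to that of its mean acceleration \cite{Doukas}. These works leave the following questions open.
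\begin{itemize}
\item Does the $xp$ Hamiltonian govern the full quantum field near a horizon which has no symmetry?
\item Is there an exact relation between instability and temperature when the rate varies strongly and quickly?
\item Is instability enough to make the spectrum Planckian? If not, what else is required?
\item Which part of the answer is common to all observers?
\end{itemize}

We answer these for a free scalar field of any mass and curvature coupling. The answer can be summarised as follows.
\begin{center}
{\it The Planck spectrum at the Lyapunov temperature $\lambda/2\pi$ is a lower bound, at every frequency, on the outgoing radiation near a horizon. In long observations the soft quanta have exactly this temperature.}
\end{center}
Two of our tools are borrowed. The strategy of tracing the detector back to a Cauchy surface is that of \cite{FH}. The convexity argument is the one behind the Roepstorff and Falk-Bruch inequalities of equilibrium statistical mechanics \cite{Roepstorff,FalkBruch,DLS}. What makes it useful far from equilibrium is that the part of the Duhamel two-point function in those inequalities is played here by the classical Lyapunov exponent. To our knowledge the response formula without symmetry, the bounds and their consequences are new.

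Sections \ref{paths} and \ref{instability} contain the classical analysis. Section \ref{response} derives the quantum response, and Section \ref{bounds} the bounds. Long observations are studied in Section \ref{long} and a solvable example in Section \ref{example}. Section \ref{conclusion} collects the results and their limitations. Appendix \ref{AppA} evaluates a limit needed in Section \ref{response}. Appendix \ref{AppB} removes the near horizon limit in $(1+1)$ dimensions.

\section{Outgoing paths near an arbitrary horizon}\label{paths}

Let $\mathcal H$ be a smooth portion of a null hypersurface in a smooth, globally hyperbolic spacetime of dimension at least three. No gravitational field equation is imposed. Near $\mathcal H$ the metric can be written as
\begin{equation}
ds^2=e^{\sigma}\left(-f\,dv^2+2\,dv\,dr\right)+\mu_{AB}\,(dx^A-r\beta^Adv)(dx^B-r\beta^Bdv)~,\qquad
f=2\kappa(v,x)\,r+\gamma\,r^2~.
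\label{metric}
\end{equation}
Here $\mathcal H$ is at $r=0$, the $x^A$ label its generators, and $v$ increases to the future. The functions $\sigma$, $\gamma$, $\beta^A$ and $\mu_{AB}$ are smooth and may depend on all coordinates. Gaussian null coordinates \cite{MI}, which are used in \cite{DMP}, have this form with $\sigma=0$. We fix a smooth measure $dx$ on the space of generators and use charts in which it is the coordinate measure. With $\mu=\det\mu_{AB}$ one has $\sqrt{-g}=e^\sigma\sqrt\mu$. The nonzero components of $G^{ab}\equiv e^\sigma g^{ab}$ are
\begin{equation}
G^{vr}=1~,\qquad G^{rr}=f~,\qquad G^{rA}=r\beta^A~,\qquad G^{AB}=e^\sigma\mu^{AB}~.
\label{inverse}
\end{equation}

Our observers stay at $r=\eps$ and fixed $x$, and use $v$ as their clock. We make two assumptions.
\begin{itemize}
\item[(i)] The cut $v=0$ of $\mathcal H$ lies in a smooth spacelike Cauchy surface $\Sigma$.
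\item[(ii)] $\kappa(v,x)>0$, so that the observers are timelike for small $\eps>0$.
\end{itemize}
The derivatives of $\kappa$ need not be small, and neither need the expansion or the shear of $\mathcal H$.

For the static metrics of \cite{DM}, $\kappa$ is the surface gravity, and on $r=\eps$ the Eddington-Finkelstein time used there differs from $v$ by a constant. For a Vaidya black hole of mass $M(v)$, whose event horizon has area radius $R_H(v)$, let $R_H+r$ be the area radius. Then $\kappa=M/R_H^2$.

\section{Local instability: Hamiltonian and Lyapunov exponent}\label{instability}

\subsection{Hamiltonian from the null condition}

Solving $G^{ab}p_ap_b=0$ for $H=-p_v$ gives
\begin{equation}
H=\frac f2\,p_r+r\beta^Ap_A+\frac{e^\sigma\mu^{AB}p_Ap_B}{2p_r}~.
\end{equation}
Under the canonical rescaling $r=\eps\rho$, $p_r=p/\eps$, this becomes
\begin{equation}
H=\kappa(v,x)\,\rho\,p+O(\eps)~,
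\label{xp}
\end{equation}
which is the $xp$ Hamiltonian of \cite{DM,DMP}. In the limit $x$ is constant along a ray, and
\begin{equation}
\rho(v)=\rho(0)\,e^{K(v,x)}~,\qquad K(v,x)=\int_0^v\kappa(v',x)\,dv'~.
\label{K}
\end{equation}
The Lyapunov exponent of the generator $x$, when it exists, is therefore
\begin{equation}
\lambda_L(x)=\lim_{v\to\infty}\frac{K(v,x)}{v}~.
\label{lyap}
\end{equation}

\subsection{Change of observers}

Another family of observers with the same clock hovers at $r=\eps N(v,x)$, with $N>0$. In the coordinate $r'=r/N$ the components $g^{vv}$ and $g^{vA}$ still vanish, and $g^{r'r'}$ and $g^{r'A}$ are still $O(r')$. So the metric keeps the form (\ref{metric}), and from $g^{r'r'}/g^{vr'}$ we read off the new rate
\begin{equation}
\kappa'=\kappa-\partial_v\ln N~.
\label{gauge}
\end{equation}
Everything below applies to any such family with $\kappa'>0$. The instantaneous rate depends on the family. The exponent (\ref{lyap}) is the same for all families with bounded $\ln N$.

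\section{Quantum response}\label{response}

\subsection{The field and the detector}

Let $\phi$ be a real quantum field obeying $(\Box-\mathcal V)\phi=0$, where $\mathcal V$ is any smooth real function. By (\ref{inverse}), the field $\Phi=\mu^{1/4}\phi$ satisfies
\begin{equation}
L\Phi=0~,\qquad L=\partial_aG^{ab}\partial_b+V~,
\end{equation}
with $V$ smooth and real. In terms of $\rho=r/\eps$ we have, exactly,
\begin{equation}
L=\frac2\eps\,\partial_\rho\left(\partial_v+\kappa\rho\,\partial_\rho\right)
+\Big[\partial_\rho\rho^2\gamma\,\partial_\rho+\partial_\rho\rho\beta^A\partial_A+\partial_A\rho\beta^A\partial_\rho+\partial_Ae^\sigma\mu^{AB}\partial_B+V\Big]~.
\label{split}
\end{equation}
The first term contains the transport operator of the Hamiltonian (\ref{xp}). On compact sets of $(v,\rho,x)$, the coefficients in the square bracket and their derivatives stay bounded as $\eps\to0$.

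The outgoing part of the field is measured by its derivative along the ingoing rays. For a smooth complex function $\psi(v,x)$ with compact support in $v>0$, define
\begin{equation}
B_\eps[\psi]=\int dv\,dx\;\psi(v,x)\,\big(f\,\partial_r\Phi\big)\Big|_{r=\eps}~.
\label{B}
\end{equation}
Suppose a two-level system with gap $\omega$ is coupled to $\int dx\,\chi f\partial_r\Phi$, with strength $Q$ and a real profile $\chi(v,x)$. To lowest order its excitation and de-excitation probabilities are
\begin{equation}
P_\uparrow=Q^2\avg{B_\eps^\dagger B_\eps}~,\qquad P_\downarrow=Q^2\avg{B_\eps B_\eps^\dagger}~,\qquad\text{with }\psi=\chi e^{i\omega v}~.
\label{prob}
\end{equation}

The state is required only to have a Hadamard two-point function. We use this through the following known property \cite{Junker,GW,Gerard}. Let $\phi_0$ and $\phi_1$ be the field and its future normal derivative on $\Sigma$.
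\begin{itemize}
\item[(H)] On compact subsets of $\Sigma$, and up to smooth kernels, $\avg{\phi_i\phi_j}$ is the kernel (relative to the Riemannian volume) of a pseudodifferential operator of order $i+j-1$. The principal symbols are those of flat space, namely $1/(2|\xi|)$, $i/2$, $-i/2$ and $|\xi|/2$ for $ij=00,01,10,11$.
\end{itemize}
Any two Hadamard two-point functions differ by a smooth kernel, so (H) holds for all of them. Write $\|A\|^2=\avg{A^\dagger A}$, and let $(w,\phi)_\Sigma=\int_\Sigma(w_0\phi_1-w_1\phi_0)$ be the symplectic product with Cauchy data $(w_0,w_1)$. For data supported in a fixed compact set, the orders in (H) imply
\begin{equation}
\|(w,\phi)_\Sigma\|\leq C\left(\|w_0\|_{H^1}+\|w_1\|_{L^2}\right)~.
\label{cont}
\end{equation}
We use the same notation for the product when both entries have been multiplied by $\mu^{1/4}$.

\subsection{Tracing the detector back to $\Sigma$}

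Since $\kappa>0$, the variable $y=K(v,x)$ is a good coordinate on each generator. Define $F$ by
\begin{equation}
F\big(K(v,x),x\big)=\psi(v,x)~,
\label{F}
\end{equation}
and extend it by zero. It is smooth and has compact support in $y>0$. The function
\begin{equation}
u_0=F\big(K(v,x)-\ln\rho,\;x\big)\quad(\rho>0)~,\qquad u_0=0\quad(\rho\leq0)~,
\end{equation}
equals $\psi$ at $\rho=1$ and is annihilated by $\partial_v+\kappa\rho\partial_\rho$. For bounded $v$ it vanishes near $\rho=0$. Near $v=0$ it is supported in $\rho<1$. We cut it off in the past and add a small correction,
\begin{equation}
u=\vartheta(v)\,u_0+\eps\,\eta(\rho)\,c_\eps(v,x)~.
\end{equation}
Here $\vartheta$ is smooth, equal to $1$ for $v\geq-\delta$ and to $0$ for $v\leq-2\delta$, with $\delta>0$ small and fixed. The function $\eta$ is smooth and supported in $(1/2,2)$, with $\eta(1)=0$ and $\eta'(1)=1$. We choose $c_\eps$ below, supported within the support of $\psi$. The part of $u$ in $r\leq\eps$ then has compact support.

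For any test function $X$, Green's identity and an integration by parts along $r=\eps$ give
\begin{equation}
\int_{r<\eps}dv\,dr\,dx\,(u\,LX-X\,Lu)=\int_{r=\eps}dv\,dx\,\big(\psi f\partial_rX-X\,\mathcal R\big)~,
\label{green}
\end{equation}
where $\mathcal R=2\partial_vu+f\partial_ru+\eps\beta^A\partial_Au+\eps\partial_A(\beta^Au)$. On $r=\eps$ we have $u=\psi$, $f\partial_r=(2\kappa+\eps\gamma)\partial_\rho$ and $\partial_\rho u=-\kappa^{-1}\partial_v\psi+\eps c_\eps$. The terms of order one in $\mathcal R$ cancel, and $\mathcal R$ vanishes identically for
\begin{equation}
c_\eps=\frac{\gamma\kappa^{-1}\partial_v\psi-\beta^A\partial_A\psi-\partial_A(\beta^A\psi)}{2\kappa+\eps\gamma}\bigg|_{r=\eps}~.
\end{equation}
This function and its derivatives are bounded as $\eps\to0$.

Let $j_\eps$ be the source in (\ref{B}), so that $B_\eps=\Phi(j_\eps)$, and let $\theta$ be the step function. Equation (\ref{green}) now reads
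\begin{equation}
L\big[\theta(\eps-r)\,u\big]=j_\eps+z_\eps+e_\eps~,\qquad z_\eps=\frac2\eps\,\vartheta'\,\partial_\rho u_0~,
\label{source}
\end{equation}
where $e_\eps$ is the remaining part of $\theta(\eps-r)Lu$. By (\ref{split}), $e_\eps$ is bounded uniformly in $\eps$. It is supported in a fixed compact set, in a layer of coordinate volume $O(\eps)$. Hence $\|e_\eps\|_{L^2}=O(\eps^{1/2})$.

Apply to (\ref{source}) the advanced Green operator $E$, which gives the solution supported in the past of its source \cite{BGP}.\footnote{To be precise, one removes the smooth factors which relate $L$ to $\Box-\mathcal V$ and uses the globally defined Green operator of the latter. The source $j_\eps$ is singular only in the directions conormal to a timelike surface, and these are not null. By propagation of singularities \cite{Hormander}, $Ej_\eps$ is smooth away from the detector, so $B_\eps$ is a well defined smeared field.} For small $\eps$ the support of $z_\eps$ lies in the past of $\Sigma$, and so $Ez_\eps$ vanishes near $\Sigma$. Therefore
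\begin{equation}
Ej_\eps=u_0-Ee_\eps\qquad\text{near }\Sigma~.
\end{equation}
The support of $j_\eps$ lies in the future of $\Sigma$, so Green's formula gives $B_\eps=\pm(Ej_\eps,\Phi)_\Sigma$, where the overall sign is irrelevant. The Cauchy data of $Ee_\eps$ lie in a fixed compact set. By the energy estimate for the wave equation \cite{Hormander}, their norm in $H^1\oplus L^2$ is at most $C\|e_\eps\|_{L^2}$. Using (\ref{cont}), we conclude that
\begin{equation}
\|B_\eps[\psi]\|=\|(u_0,\Phi)_\Sigma\|+O(\eps^{1/2})~.
\label{reduction}
\end{equation}
Thus the exact evolution can be replaced by the $xp$ evolution, with a controlled error.

\subsection{Response in an arbitrary Hadamard state}

On $\Sigma$ the function $u_0$ is concentrated in a layer of width $\eps$, so only the principal symbols in (H) survive the limit. Appendix \ref{AppA} shows that
\begin{equation}
\lim_{\eps\to0}\|(u_0,\Phi)_\Sigma\|^2=\int dx\int_0^\infty\frac{p\,dp}{\pi}\,|\tilde u(p,x)|^2~,\qquad
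\tilde u(p,x)=\int_0^\infty d\rho\;e^{-ip\rho}F(-\ln\rho,x)~.
\label{limit}
\end{equation}
This is the universal form which was found for symmetric horizons in \cite{FH,KW,KPV}.

Put $\hat F(\nu,x)=\int dy\,e^{-i\nu y}F(y,x)$. Then $F(-\ln\rho,x)$ is a superposition of the dilation modes $\rho^{-i\nu}$, and for $p>0$
\begin{equation}
p\,\tilde u(p,x)=-i\int\frac{d\nu}{2\pi}\,\hat F(\nu,x)\,\Gamma(1-i\nu)\,e^{-\pi\nu/2}\,p^{i\nu}~.
\end{equation}
To justify this, give $ip$ a positive real part and let it tend to zero. The limit is dominated, because $\hat F$ decreases rapidly and $|\Gamma(1-i\nu)|^2=\pi\nu/\sinh\pi\nu$. Plancherel's theorem in the variable $\ln p$, together with (\ref{reduction}) and (\ref{limit}), now gives our first result.

\result{1}{Under assumptions (i) and (ii), for every Hadamard state and every $\psi$,
\begin{equation}
\lim_{\eps\to0}\avg{B_\eps^\dagger B_\eps}=2\int dx\int\frac{d\nu}{2\pi}\;s(\nu)\,|\hat F(\nu,x)|^2~,\qquad s(\nu)=\frac{\nu}{e^{2\pi\nu}-1}~.
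\label{master}
\end{equation}}

The geometry enters (\ref{master}) only through the classical stretching exponent $K$ in (\ref{F}). The state, the mass, the expansion and the shear have all dropped out.

\section{Thermality: a two-sided bound}\label{bounds}

Normalise the packet by $\int dv\,dx\,|\psi|^2=1$, and define
\begin{equation}
\omega=-i\int dv\,dx\;\bar\psi\,\partial_v\psi~,\qquad
\lambda=\int dv\,dx\;\kappa\,|\psi|^2~,\qquad
\omega_*^2=\lambda\int dv\,dx\;\frac{|\partial_v\psi|^2}{\kappa}~.
\label{moments}
\end{equation}
The first is the mean frequency, which we take to be positive. For the packet in (\ref{prob}) it equals the gap. The second is the finite time Lyapunov exponent, weighted by the packet. Now consider the positive measure
\begin{equation}
dm(\nu)=\frac{d\nu}{2\pi\lambda}\int dx\;|\hat F(\nu,x)|^2~.
\end{equation}
Since $dy=\kappa\,dv$ and $\partial_y=\kappa^{-1}\partial_v$, Plancherel's theorem gives
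\begin{equation}
\int dm=1~,\qquad\int\nu\,dm=\frac\omega\lambda~,\qquad\int\nu^2\,dm=\frac{\omega_*^2}{\lambda^2}~.
\label{sumrules}
\end{equation}
These sum rules are the central observation. A varying $\kappa$ spreads the packet over dilation frequencies $\nu$ in a complicated way, but the mean of $\nu$ is always $\omega/\lambda$.

Because $B_\eps[\psi]^\dagger=B_\eps[\bar\psi]$ and $s(-\nu)-s(\nu)=\nu$, Eqs. (\ref{master}) and (\ref{sumrules}) give $[B_\eps,B_\eps^\dagger]\to2\omega$. So $B_\eps/\sqrt{2\omega}$ becomes a normalised annihilation operator. Its limiting occupation number is
\begin{equation}
n=\frac\lambda\omega\int s(\nu)\,dm~,\qquad\text{or}\qquad 2n+1=\frac{\lambda}{\pi\omega}\int\mathcal C(\pi\nu)\,dm~,\qquad \mathcal C(z)=z\coth z~.
\label{n}
\end{equation}
We need two properties of $\mathcal C$:
\begin{equation}
\mathcal C''(z)=\frac{2(z\coth z-1)}{\sinh^2z}>0~,\qquad \mathcal C(z)=1+\sum_{j\geq1}\frac{2z^2}{z^2+\pi^2j^2}~.
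\end{equation}
By the first, $\mathcal C$ and $s$ are strictly convex. Jensen's inequality gives $\int\mathcal C(\pi\nu)\,dm>\mathcal C(\pi\omega/\lambda)$, and the inequality is strict because $m$ has a density. By the second, $\mathcal C$ is increasing and concave as a function of $z^2$, with slope at most $\sum_j2/(\pi j)^2=1/3$. Jensen's inequality in the variable $\nu^2$ then gives
\begin{equation}
\int\mathcal C(\pi\nu)\,dm\leq\mathcal C\Big(\frac{\pi\omega_*}{\lambda}\Big)\leq\mathcal C\Big(\frac{\pi\omega}{\lambda}\Big)+\frac{\pi^2}{3\lambda^2}\,(\omega_*^2-\omega^2)~.
\end{equation}
We insert these in (\ref{n}) and write $\nP(\omega,\lambda)=(e^{2\pi\omega/\lambda}-1)^{-1}$.

\result{2}{Under assumptions (i) and (ii), for every Hadamard state and every normalised packet with $\omega>0$,
\begin{equation}
\coth\frac{\pi\omega}{\lambda}\;<\;2n+1\;\leq\;\frac{\omega_*}{\omega}\coth\frac{\pi\omega_*}{\lambda}~,
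\label{twosided}
\end{equation}
and in particular
\begin{equation}
0\;<\;n-\nP(\omega,\lambda)\;\leq\;\frac{\pi}{6}\,\frac{\omega_*^2-\omega^2}{\lambda\,\omega}~.
\label{excess}
\end{equation}}

Define the temperature of the detector by $e^{-\omega/\Teff}=\lim_{\eps\to0}P_\uparrow/P_\downarrow=n/(n+1)$. The lower bound then says that
\begin{equation}
\Teff>\frac{\lambda}{2\pi}~.
\label{chaos}
\end{equation}
This is an inequality of the form proposed in \cite{Morita}, and it holds for every gap and every duration of the measurement. Since it is strict, $P_\uparrow/P_\downarrow>e^{-2\pi\omega/\lambda}$ also holds at all sufficiently small nonzero $\eps$. How small depends on the state and on $\psi$.

We can now compare with the earlier temperatures. Suppose the cuts of $\mathcal H$ are compact, with area $\mathcal A(v)$. Take $\psi=\chi(v)\,\mu^{1/4}\mathcal A^{-1/2}e^{i\omega v}$, with $\mu$ evaluated on $\mathcal H$ and $\chi$ real. Then $\lambda=\int dv\,\chi^2\,\bar\kappa(v)$, where $\bar\kappa$ is the area average of \cite{DMP}. So the tunneling temperature of that paper, averaged over the time of observation, is a rigorous lower bound. If $\kappa$ is constant, as in \cite{DM,DMKerr}, the excess in (\ref{excess}) is at most $(\pi/6\kappa\omega)\int dv\,dx\,(\partial_v\chi)^2$ for $\psi=\chi(v,x)e^{i\omega v}$. It is then only an effect of the switching.

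\section{Long observations: temperature and the role of the observer}\label{long}

Let $\mathcal H$ extend to all $v>0$, and take packets of duration $\tau$,
\begin{equation}
\psi_\tau=\tau^{-1/2}\,\chi_0(v/\tau)\,h(x)\,e^{i\omega v}~.
\label{packet}
\end{equation}
The functions $\chi_0$ and $h$ are real, smooth and normalised in $L^2$, and have compact support, that of $\chi_0$ lying in $(0,1)$. We write $\avg{X}_\tau=\int dv\,dx\,|\psi_\tau|^2X$. In this section we assume that, for $v\geq0$ and $x$ in the support of $h$,
\begin{itemize}
\item[(iii)] $0<\kappa_-\leq\kappa\leq\kappa_+<\infty$, and the exponent (\ref{lyap}) exists for almost every $x$.
\end{itemize}
An integration by parts and dominated convergence give
\begin{equation}
\lambda_\tau\equiv\avg\kappa_\tau=-\int dx\,h^2\int_0^1dt\,(\chi_0^2)'(t)\,\frac{K(\tau t,x)}{\tau}\;\longrightarrow\;\lambda_\infty\equiv\int dx\,h^2\,\lambda_L(x)~.
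\label{lambdainf}
\end{equation}
For these packets (\ref{excess}) implies
\begin{equation}
0<n_\tau(\omega)-\nP(\omega,\lambda_\tau)\leq\frac{\pi\omega}{6\lambda_\tau}\,\Delta_\tau+\frac{\pi\|\chi_0'\|_{L^2}^2}{6\,\omega\,\kappa_-\tau^2}~,\qquad
\Delta_\tau=\lambda_\tau\Big\langle\frac1\kappa\Big\rangle_\tau-1=\Big\langle\frac{(\kappa-\lambda_\tau)^2}{\kappa\,\lambda_\tau}\Big\rangle_\tau~.
\label{longbound}
\end{equation}

\subsection{Temperature of the soft quanta}

Let $n_\infty(\omega)$ be any limit point of $n_\tau(\omega)$ as $\tau\to\infty$. Since $\Delta_\tau\leq\kappa_+/\kappa_-$, Eq. (\ref{longbound}) shows that $n_\infty$ exceeds $\nP(\omega,\lambda_\infty)$ by at most $O(\omega)$. We expand the Planck factor and use $\Teff=\omega\,[n+\tfrac12+O(1/n)]$.

\result{3}{Under (i)--(iii), $n_\infty(\omega)\geq\nP(\omega,\lambda_\infty)$ for all $\omega>0$. As $\omega\to0$,
\begin{equation}
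n_\infty(\omega)=\frac{\lambda_\infty}{2\pi\omega}-\frac12+O(\omega)~,\qquad \Teff(\omega)=\frac{\lambda_\infty}{2\pi}+O(\omega^2)~.
\label{soft}
\end{equation}}

Call a family of observers {\it admissible} if $\ln N$ is bounded and $\kappa'$ in (\ref{gauge}) lies between positive constants. All admissible families have the same $\lambda_\infty$, and so they agree on the soft temperature. In this sense the conjecture of \cite{DM} holds exactly, even if the horizon never settles down.

\subsection{When is the spectrum Planckian?}

If $\Delta_\tau\to0$, then (\ref{longbound}) gives $n_\tau(\omega)\to\nP(\omega,\lambda_\infty)$ for every $\omega$. For the converse, assume that $\partial_v\kappa$ is bounded and that this convergence holds at a single $\omega>0$. Put $\bar\nu=\omega/\lambda_\tau$. By (\ref{sumrules}) and (\ref{n}),
\begin{equation}
\int\big[s(\nu)-s(\bar\nu)-s'(\bar\nu)(\nu-\bar\nu)\big]\,dm_\tau=\frac{\omega}{\lambda_\tau}\big[n_\tau-\nP(\omega,\lambda_\tau)\big]\longrightarrow0~.
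\end{equation}
The integrand is nonnegative. Fix $b>0$. Since $s$ is strictly convex and $\bar\nu$ stays in a compact interval, the integrand exceeds a positive constant on $|\nu-\bar\nu|\geq b$. Hence the measure $\pi_\tau$ of this set tends to zero. Moreover, the fourth moment
\begin{equation}
\int\nu^4\,dm_\tau=\frac1{\lambda_\tau}\int dv\,dx\;\kappa\,\big|(\kappa^{-1}\partial_v)^2\psi_\tau\big|^2
\end{equation}
is bounded for $\tau\geq1$. The sum rules and the Schwarz inequality give
\begin{equation}
\frac{\omega^2}{\lambda_\tau^2}\,\Delta_\tau\leq\int(\nu-\bar\nu)^2dm_\tau\leq b^2+\Big[\pi_\tau\int(\nu-\bar\nu)^4dm_\tau\Big]^{1/2}~.
\end{equation}
Letting $\tau\to\infty$ and then $b\to0$, we find $\Delta_\tau\to0$. By (iii) and (\ref{lambdainf}), this is the same as $\avg{(\kappa-\lambda_\infty)^2}_\tau\to0$.

\result{4}{Assume (i)--(iii) and that $\partial_v\kappa$ is bounded. The following are equivalent as $\tau\to\infty$:
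\begin{itemize}
\item[(a)] $n_\tau(\omega)\to\nP(\omega,\lambda_\infty)$ for one $\omega>0$;
\item[(b)] $n_\tau(\omega)\to\nP(\omega,\lambda_\infty)$ for all $\omega>0$;
\item[(c)] $\avg{(\kappa-\lambda_\infty)^2}_\tau\to0$.
\end{itemize}}

A Planck spectrum at any other temperature is excluded by (\ref{soft}). So instability alone does not make the spectrum thermal. What is needed in addition is a zeroth law: the rate must be constant in mean square, both in time and across the observed generators.

\subsection{Planck spectrum as an infimum over observers}

Condition (c) depends on the observers, and they can reduce the fluctuations of the rate by adjusting their distance from $\mathcal H$. For $\ell>0$ choose
\begin{equation}
\ln N_\ell=K(v,x)-\frac1\ell\int_v^{v+\ell}K(v',x)\,dv'~.
\end{equation}
Then $|\ln N_\ell|\leq\kappa_+\ell/2$. By (\ref{gauge}) the new rate is the moving average $\kappa_\ell=\ell^{-1}\int_v^{v+\ell}\kappa\,dv'$, which lies in $[\kappa_-,\kappa_+]$. So this family is admissible. We call the rate {\it self-averaging} if
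\begin{equation}
\liminf_{\ell\to\infty}\;\limsup_{\tau\to\infty}\;\avg{(\kappa_\ell-\lambda_\infty)^2}_\tau=0~.
\label{selfav}
\end{equation}
This holds if $\kappa$ is periodic or uniformly almost periodic in $v$, with the same mean on all the observed generators. By the ergodic theorem, it also holds for almost every realisation of a stationary ergodic $\kappa$ with a common mean.

For the family $N_\ell$, the quantity $\Delta_\tau$ is at most $\kappa_-^{-2}\avg{(\kappa_\ell-\lambda_\infty)^2}_\tau$. By (\ref{selfav}), the long time excess in (\ref{longbound}) can therefore be made arbitrarily small. On the other hand, the lower bound of Result 3 holds for every admissible family.

\result{5}{Assume (i)--(iii) and (\ref{selfav}). For every $\omega>0$,
\begin{equation}
\inf_{N\ {\rm admissible}}\;\limsup_{\tau\to\infty}\;n_\tau(\omega)=\frac{1}{e^{2\pi\omega/\lambda_\infty}-1}~.
\end{equation}}

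This characterises the whole Hawking spectrum without a Killing vector. If $K-\lambda_\infty v$ is bounded, the infimum is attained by $N=e^{K-\lambda_\infty v}$, for which $\kappa'=\lambda_\infty$.

\section{An oscillating horizon: exact spectrum}\label{example}

Let $\kappa$ be independent of $x$, and define $y=K(v)$ implicitly by
\begin{equation}
v=\frac y\lambda+\frac a\Omega\,\sin\frac{\Omega y}{\lambda}~,\qquad\text{so that}\qquad
\kappa=\frac{\lambda}{1+a\cos(\Omega y/\lambda)}~,\qquad0<a<1~.
\end{equation}
This rate has period $2\pi/\Omega$ in $v$, and its Lyapunov exponent is the constant $\lambda$. It is realised in flat space by $ds^2=-2\kappa r\,dv^2+2\,dv\,dr+dx^Adx^A$. It is also the rate of a Vaidya horizon with $M=\kappa R_H^2$, where $R_H$ is the periodic solution of $dR_H/dv=\tfrac12-\kappa R_H$.

The generating function of the Bessel functions gives
\begin{equation}
e^{i\omega v}=\sum_{j\in\mathbb Z}J_j\Big(\frac{a\omega}{\Omega}\Big)\,e^{i\nu_jy}~,\qquad\nu_j=\frac{\omega+j\Omega}{\lambda}~.
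\end{equation}
Replacing $\chi_0(v/\tau)$ by $\chi_0(y/\lambda\tau)$ in (\ref{packet}) changes $F$ by $O(1/\tau)$ in $H^1$. This does not affect the limit of (\ref{master}), since $s$ grows at most linearly. The transform $\hat F$ is then a sum of rapidly decreasing peaks of width $1/(\lambda\tau)$ at the points $\nu_j$, with coefficients which decrease faster than any power of $j$. The cross terms vanish as $\tau\to\infty$, and we obtain
\begin{equation}
n_\infty(\omega)=\frac\lambda\omega\sum_jJ_j^2\Big(\frac{a\omega}{\Omega}\Big)\,s(\nu_j)
=\sum_jJ_j^2\Big(\frac{a\omega}{\Omega}\Big)\,\frac{1+j\Omega/\omega}{e^{2\pi(\omega+j\Omega)/\lambda}-1}~.
\label{bessel}
\end{equation}
Side bands of this kind were found at second order in \cite{BFP}. Equation (\ref{bessel}) holds to all orders in $a$, and it allows us to test both bounds.

{\it Upper bound} -- Here $\Delta_\tau\to a^2/2$, so (\ref{longbound}) gives $n_\infty-\nP\leq\pi a^2\omega/(12\lambda)$. With $q=\Omega/\lambda$, the terms $j=0,\pm1$ of (\ref{bessel}) give
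\begin{equation}
n_\infty-\nP=\frac{a^2\omega}{4\lambda}\;\frac{\pi q\coth\pi q-1}{\pi q^2}+O(\omega^2)~.
\end{equation}
As $q\to0$ the leading term tends to $\pi a^2\omega/(12\lambda)$. So the constant $\pi/6$ in (\ref{excess}) cannot be lowered.

{\it Lower bound} -- Since $\sum_jj^2J_j^2(z)=z^2/2$, the terms with $j\neq0$ in (\ref{bessel}) add up to $O(1/\Omega)$ at fixed $\omega$. Hence $n_\infty\to\nP(\omega,\lambda)$ as $\Omega\to\infty$, for any amplitude $a$. By contrast, the time average of the instantaneous Planck factor $\nP(\omega,\kappa(v))$ does not depend on $\Omega$. It is strictly larger than $\nP(\omega,\lambda)$, because $\nP(\omega,\kappa)=(\kappa/\omega)\,s(\omega/\kappa)$ is strictly convex in $\kappa$. So the instantaneous temperature $\kappa(v)/2\pi$ gives the wrong spectrum for a rapidly varying horizon, and it cannot be used to strengthen the lower bound.

\section{Conclusion}\label{conclusion}

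We have turned the connection between local instability and thermality proposed in \cite{DM} into exact statements about a quantum field near a horizon with no symmetry. The questions of Section \ref{intro} have the following answers.
\begin{itemize}
\item The time dependent $xp$ Hamiltonian determines the limiting response in every Hadamard state, through Eq. (\ref{master}).
\item The occupation number of every packet lies above the Planck value set by its mean instability rate. The excess is bounded by (\ref{twosided}) and (\ref{excess}).
\item The long time spectrum is Planckian precisely when the rate is constant in mean square. A single frequency is enough to test this.
\item All admissible observers find the soft temperature $\lambda_\infty/2\pi$. For a self-averaging rate, the infimum of their spectra is the Planck spectrum at this temperature.
\end{itemize}

The results have definite limits. They concern a free scalar field on a fixed background, and a portion of the horizon without caustics. Frequencies and temperatures refer to the clock $v$, just as the Hawking temperature refers to a normalisation of the Killing vector. The Boulware state, which is used in the detector model of \cite{DM}, is singular on the horizon and is not covered. Finally, the limit $\eps\to0$ is taken before $\tau\to\infty$, so we describe the radiation as it leaves the horizon. In $(1+1)$ dimensions Result 3 also holds at a finite distance (Appendix \ref{AppB}). In higher dimensions, the spectrum far away involves scattering by a time dependent potential barrier, which we have not treated.

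\appendix

\section{Evaluation of the limit (\ref{limit})}\label{AppA}

{\it The symplectic product} -- The generators cross $\Sigma$ transversally. Near the cut, $\Sigma$ is therefore a graph $v=\zeta(r,x)$ with $\zeta(0,x)=0$. Its conormal $t_a=\partial_a(v-\zeta)$ obeys $G^{ab}t_at_b=-2\zeta_r$ at $r=0$, where $\zeta_r=\partial_r\zeta$. Since $\Sigma$ is spacelike, $\zeta_r>0$ there. With $(r,x)$ as coordinates on $\Sigma$ we have, up to the overall sign,
\begin{equation}
(u_0,\Phi)_\Sigma=\int dr\,dx\,\big(u_0\,Y\Phi-\Phi\,Yu_0\big)~,\qquad Y=t_aG^{ab}\partial_b=\partial_r-\zeta_r\partial_v+O(r)~.
\end{equation}
Here $O(r)$ stands for $r$ times a smooth vector field. Let $D=\partial_r+\zeta_r\partial_v$ be the $r$ derivative along $\Sigma$. An integration by parts gives
\begin{equation}
(u_0,\Phi)_\Sigma=\int dr\,dx\;u_0\,Z\Phi-\int dr\,dx\;\Phi\,(Y-D)u_0~,\qquad Z=Y+D=2\partial_r+O(r)~.
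\label{Z}
\end{equation}
The functions $\partial_vu_0$, $\partial_Au_0$ and $r\partial_ru_0$ are bounded as $\eps\to0$. So $(Y-D)u_0$ is bounded, and it is supported in a layer of width $\eps$. By (\ref{cont}), the last term of (\ref{Z}) has norm $O(\eps^{1/2})$.

{\it The symbol} -- Split $Z$ into its normal and tangential parts and apply (H). Relative to $dr\,dx$, the kernel $\avg{Z\Phi\,Z\Phi}$ is that of a pseudodifferential operator of order one. Its symbol $\mathfrak a$ has the principal part
\begin{equation}
\mathfrak a_1(\xi)=\frac{\sqrt\mu\;(Z^ak_a)^2}{2|\xi|\sqrt{g_\Sigma}}=\frac{(Z^ak_a)^2}{2\,|Y^ak_a|}~.
\end{equation}
Here $g_\Sigma$ is the determinant of the induced metric, and $k$ is the null covector which restricts to $\xi$ on $\Sigma$ and for which $k^a$ is future directed. The second form follows from $|\xi|\sqrt{g_\Sigma}=|\sqrt{-g}\,g^{ab}t_ak_b|=\sqrt\mu\,|Y^ak_a|$.

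We need $\mathfrak a_1$ at $r=0$ for $\xi=p\,dr$. The two null covectors which restrict to this $\xi$ are $p\,dr$ and $(p/\zeta_r)\,dv$. Raising the index turns $dr$ into the future directed vector $e^{-\sigma}\partial_v$, and $dv$ into the past directed vector $e^{-\sigma}\partial_r$. For $p>0$ we thus have $k=p\,dr$, with $Z^ak_a=2p$ and $Y^ak_a=p$. For $p<0$ we have $k=(p/\zeta_r)\,dv$, with $Z^ak_a=0$. Hence
\begin{equation}
\mathfrak a_1(0,x;p,0)=2p\,\theta(p)~.
\label{symbol}
\end{equation}

{\it The limit} -- On $\Sigma$, $u_0$ equals $u^\eps(\rho,x)=F\big(K(\zeta(\eps\rho,x),x)-\ln\rho,\,x\big)$. These functions have a common compact support and converge, with all derivatives, to $F(-\ln\rho,x)$. Suppose first that the support lies in one chart, and let $d$ be the number of transverse dimensions. After rescaling $r$ and its conjugate momentum, the squared norm of the first term of (\ref{Z}) is
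\begin{equation}
\int d\rho\,dx\int\frac{dp\,d\xi_\perp}{(2\pi)^{d+1}}\;\overline{u^\eps(\rho,x)}\;e^{ip\rho+i\xi_\perp\cdot x}\;
\eps\,\mathfrak a\Big(\eps\rho,x;\frac p\eps,\xi_\perp\Big)\;\widehat{u^\eps}(p,\xi_\perp)+O(\eps^2)~.
\end{equation}
The hat denotes the Fourier transform in $(\rho,x)$, and the $O(\eps^2)$ term comes from smooth kernels. For $\eps\leq1$ we have $|\eps\mathfrak a|\leq C(1+|p|+|\xi_\perp|)$. For $p\neq0$, homogeneity shows that $\eps\mathfrak a$ tends to (\ref{symbol}). Since $\widehat{u^\eps}$ decreases rapidly, uniformly in $\eps$, dominated convergence applies. The $\xi_\perp$ and $\rho$ integrals then give (\ref{limit}).

In general we use a finite partition of unity in $x$, fine enough that any two pieces with overlapping supports lie in one chart. The same calculation applies to each such pair. For pairs with disjoint supports the kernel is smooth, and the contribution is $O(\eps^2)$. Summing over pairs gives (\ref{limit}) again.

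\section{Detector at a finite distance in $(1+1)$ dimensions}\label{AppB}

Drop the transverse directions in (\ref{metric}), take $\mathcal V=0$, and place the detector at a fixed $r=R$. Assume that for $v\geq0$ and $0\leq r\leq R$ the rate $\kappa$ and $\partial_r^2f$ are bounded, and that $f\geq2\kappa_-r$ with $\kappa_->0$. Assume also that the exponent $\lambda_L$ of the horizon exists. Below, $O(1)$ means bounded uniformly in $v$.

Outgoing rays obey $dr/dv=f/2\geq\kappa_-r$. So $\int r\,dv\leq R/\kappa_-$ along any ray, up to the time when it meets the detector. Let $r_0(v)$ be the position at time zero of the ray which arrives at time $v$. Both $f/2r$ and $\partial_rf/2$ equal $\kappa+O(r)$. Integrating them along the ray gives
\begin{equation}
y(v)\equiv\ln\frac{R}{r_0(v)}=K(v)+O(1)~,\qquad\ln\frac{\partial r}{\partial r_0}=K(v)+O(1)~.
\label{y2d}
\end{equation}
Differentiating the arrival condition $r(v;r_0(v))=R$, we find
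\begin{equation}
\frac{dy}{dv}=\frac{f(v,R)}{2r_0\,\partial r/\partial r_0}=\frac{f(v,R)}{2R}\,e^{O(1)}~,
\end{equation}
which lies between two positive constants.

The label $U=-r_0$ is a null coordinate which is regular across the horizon, and $\partial_U\phi$ depends only on $U$. The Hadamard condition is
\begin{equation}
\avg{\partial_U\phi(U)\,\partial_U\phi(U')}=-\frac{1}{4\pi(U-U'-i0)^2}+\text{a smooth function on }[-R,0]^2~.
\end{equation}
From $\partial_vU+\tfrac12f\partial_rU=0$, the operator (\ref{B}) at $r=R$ is $B=-2\int\psi\,\partial_U\phi\,dU$. With $\rho=-U/R=e^{-y}$, the singular term contributes to $\avg{B^\dagger B}$ exactly the right hand side of (\ref{limit}), where now $F(y(v))=\psi(v)$. For the packets (\ref{packet}), the smooth term contributes at most $C\sup|\psi_\tau|^2=O(1/\tau)$.

Therefore (\ref{master}) and (\ref{longbound}) hold up to $O(1/\tau)$, with $dy/dv$ in place of $\kappa$. By (\ref{y2d}), $y(v)/v\to\lambda_L$. So Result 3 holds for the radiation received at $r=R$, with $\lambda_\infty$ equal to the Lyapunov exponent of the horizon.

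\end{document}
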